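# Lebesgue constants of simplices and polytopes with arbitrary slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotics of the Lebesgue constants of an anisotropically dilated $d$-dimensional simplex, and of the affine images of any convex polytope, with no assumption on the slopes. The "irrational" part, left unevaluated in earlier formulas, is computed. For the simplex, the remainder is attained in almost every direction. In the plane we obtain a continued fraction formula with remainder $O(\log n_2)$ and show that the two constants of Nazarov and Podkorytov both equal $4/\pi^2$.

## 1. Introduction

Let $d\ge2$, $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $\mathrm e(t)=e^{2\pi it}$. A bounded set $W\subset\mathbb R^d$ defines the partial sum of a Fourier series over the frequencies in $W$. The norm of this operator on $L_1(\mathbb T^d)$ or $C(\mathbb T^d)$ is the Lebesgue constant
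$$\mathcal L(W)=\int_{\mathbb T^d}\Big|\sum_{k\in W\cap\mathbb Z^d}\mathrm e(k\cdot x)\Big|\,dx .$$
We study it for polytopes. The model cases are the simplex and the rhombus
$$\Delta(\mathbf n)=\Big\{x\in\mathbb R_+^d:\sum_j \frac{x_j}{n_j}\le1\Big\},\qquad \Diamond(\mathbf n)=\Big\{x\in\mathbb R^d:\sum_j \frac{|x_j|}{n_j}\le1\Big\},$$
where $3\le n_1\le\dots\le n_d$ are real numbers.

### 1.1. Background and history

Belinsky [Be] proved that $\mathcal L(nP)\asymp\log^dn$ for every convex polytope $P$. We shall use the following anisotropic bound of Kolomoitsev and Lomako [KL1].

**Theorem A.** *If a convex polytope $W\subset\prod_j[0,N_j]$, $N_j\ge1$, has a triangulation into $r$ simplices, then $\mathcal L(W)\le C(d)\,r\prod_j\log(N_j+1)$.*

Asymptotic formulas for rational slopes are due to Daugavet [Da], Kuznetsova [Ku] and Skopina [Sk]. Podkorytov [Po] found that irrational slopes behave differently. Put
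$$W_\alpha=\{(u,v):0\le u\le1,\ 0\le v\le\alpha u\},\qquad I_n(\alpha)=\int_{-\pi}^{\pi}\Big|\sum_{k=0}^n\{\alpha k\}e^{ikx}\Big|\,dx .$$
Nazarov and Podkorytov [NP] proved the following; see also [KLi, Theorem C].

**Theorem B.** *One has*
$$\mathcal L(nW_\alpha)=\frac6{\pi^3}\log^2n+\frac{I_n(\alpha)}{2\pi}+O(\log n\log\log n).$$
*If $\alpha$ has irrationality exponent greater than $2$, then $I_n(\alpha)/\log^2n$ has no limit. For almost all $\alpha$, its lower and upper limits equal certain constants $0<\omega\le\Omega<\infty$.*

The closest earlier work is that of Kolomoitsev and Liflyand [KLi]. Up to $O(\log\log n_1\prod_{j\ge2}\log n_j)$, they write $\mathcal L(\Delta(\mathbf n))$ as a polynomial in the $\log n_j$ plus terms built from multivariate analogues of $I_n$. These terms can be as large as the polynomial. Their behavior is left open there, as is the question whether $\omega=\Omega$. A formula of the same kind for the planar rhombus is given in [KL2].

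### 1.2. Aims and structure

We do three things.

1. We evaluate the whole main term for $\Delta(\mathbf n)$, and reduce the remainder of [KLi].
2. We extend the formula to the affine images of every convex polytope.
3. We show that the $\log\log$ factor comes from a true second term. We find this term for all $\mathbf n$ when $d=2$, and for almost all directions when $d\ge3$.

Here is the planar result. Let $q(x)$ be the largest denominator, not exceeding $x$, of a convergent of $n_2/n_1$, and let
$$\mathcal I=\int_1^{n_1}\log\max\Big(\frac{x}{q(x)},\log n_1\Big)\frac{dx}{x}.$$
Then, uniformly in $3\le n_1\le n_2$,
$$\mathcal L(\Delta(n_1,n_2))=\frac4{\pi^3}\big(2\log n_1\log n_2-\mathcal I\big)+O(\log n_2).\tag{1.1}$$

Two ideas are borrowed. Dyadic decompositions attached to flags of faces, and their link with minima of lattices, come from Skriganov's work on lattice point counting [S1]; the numbers $Q_j$ below are relatives of his dyadic minima [S2]. The functions $\Phi_F$ below are Fourier transforms of the flag measures used by Lev and Liu [LL].

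Section 2 contains the notation and the statements, and Section 3 the proofs.

## 2. Notation and main results

### 2.1. Basic notation

Fix a $d$-dimensional convex polytope $P$. Unless stated otherwise, the constants in $O$, $\lesssim$ and $\asymp$ depend only on $P$. We write $|\cdot|$ for volume, $\mathbf e_j$ for the standard basis vectors, and $\mathbf 1=(1,\dots,1)$.

We consider the polytopes $TP+y$ with $T\in GL_d(\mathbb R)$ and $y\in\mathbb R^d$. Let $w_1\le\dots\le w_d$ be the successive minima of the lattice $\Lambda=T^t\mathbb Z^d$ in the maximum norm. We assume $w_1\ge3$. For $T=\operatorname{diag}\mathbf n$ one has $w_j=n_j$. Put
$$\ell_j=\log w_j,\qquad \Pi=\ell_2\cdots\ell_d,\qquad R=(\ell_2+\ell_1\log\ell_1)\,\ell_3\cdots\ell_d .$$
For a basis $\mathbf a=(a_1,\dots,a_d)$ of $\mathbb R^d$ and $\tau\ge0$, let
$$B_{\mathbf a}(s)=\{\xi:|a_i\cdot\xi|\le e^{s_i}\text{ for all }i\},$$
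$$\Omega^\tau_{\mathbf a}=\{s\in[0,\infty)^d:\ B_{\mathbf a}(s)\cap\Lambda=\{0\},\ \ \tau e^{s_1+\dots+s_d}\le|\det T|\}.$$
The superscript is omitted when $\tau=0$.

### 2.2. Flags and main results

A *flag* $F$ is a chain of linear subspaces $F_1\subset\dots\subset F_d$ with $\dim F_j=j$. A basis is *adapted* to $F$ if its first $j$ vectors span $F_j$ for each $j$. Fix an adapted orthonormal basis $\mathbf b$.

Consider the chains of faces $\{v\}=P_0\subset P_1\subset\dots\subset P_d=P$ in which $P_j$ has dimension $j$ and is parallel to $F_j$. Give such a chain the sign $\epsilon_1\cdots\epsilon_d$, where $\epsilon_j=\pm1$ and $\epsilon_jb_j$ points to the side of $P_{j-1}$ on which $P_j$ lies. Put
$$\Phi_F(\xi)=\sum_{\text{chains}}\pm\,\mathrm e(-v\cdot\xi),\qquad M_F=\lim_{r\to\infty}\frac1{(2r)^d}\int_{[-r,r]^d}|\Phi_F|,$$
$$V_F^\tau=\big|\Omega^\tau_{\mathbf b}\cap\{s_1\le\dots\le s_d\}\big| .$$
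Only finitely many $\Phi_F$ are nonzero. We call $P$ *commensurable* if each $|\Phi_F|$ is periodic with respect to a lattice of rank $d$. This holds if $P$ has rational vertices, or if it has no parallel edges. It places no restriction on $T$.

**Theorem 2.1.** *(i) If $P$ is commensurable, then uniformly in $T$ and $y$*
$$\mathcal L(TP+y)=\pi^{-d}\sum_FM_FV_F+O(R).$$
*(ii) For arbitrary $P$, the same holds with remainder $o(\ell_1\cdots\ell_d)$ as $w_1\to\infty$.*

*(iii) If $d=2$ and $P$ is commensurable, then $\mathcal L(TP+y)=\pi^{-2}\sum_FM_FV_F^{\tau}+O(\ell_2)$ with $\tau=\ell_2$.*

For $1\le j\le d$ and $t=(t_i)_{i\ne j}$, let
$$Q_j(t)=\min\{q\in\mathbb N:\operatorname{dist}(qn_j,n_i\mathbb Z)\le t_i\text{ for all }i\ne j\}.$$
Let $\mu_j$ be the measure $\prod_{i\ne j}dt_i/t_i$ on $\prod_{i\ne j}[1,n_i)$.

**Theorem 2.2.** *Uniformly in $3\le n_1\le\dots\le n_d$,*
$$\mathcal L(\Delta(\mathbf n))=\frac{2}{\pi^{d+1}}\Big((d+1)\prod_{i=1}^d\log n_i+\sum_{j=1}^d\int\log Q_j\,d\mu_j\Big)+O(R),\tag{2.1}$$
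$$\mathcal L(\Diamond(\mathbf n))=\Big(\frac2\pi\Big)^{d+2}\sum_{j=1}^d\int\log^+\frac{n_jQ_j(t)}{\max_it_i}\,d\mu_j(t)+O(R),$$
*where $R=(\log n_2+\log n_1\log\log n_1)\log n_3\cdots\log n_d$.*

This $R$ is at most a constant times the remainder in [KLi]. It is of smaller order when $n_1\to\infty$ and $\log n_2/\log n_1\to\infty$.

**Theorem 2.3.** *For $d=2$, formula (1.1) holds, and*
$$\mathcal L(\Diamond(n_1,n_2))=\frac{32}{\pi^4}(\log n_1\log n_2-\mathcal I)+O(\log n_2).$$

**Theorem 2.4.** *For almost every $\alpha\in(0,\infty)^d$, as $n\to\infty$,*
$$\mathcal L(n\Delta(\alpha))=\frac{d^2+d+2}{\pi^{d+1}}\log^dn-\frac{2d(d-1)}{\pi^{d+1}}\log^{d-1}n\,\log\log n+O_\alpha(\log^{d-1}n\,\log\log\log n).$$
*For $\mathbf n=n\alpha$, the remainder in (2.1) is asymptotic to the second term. Hence $O(R)$ cannot be replaced by $o(R)$.*

**Corollary 2.1.** *Let $\alpha$ be irrational, with convergent denominators $q_k$. Then*
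$$I_n(\alpha)=\frac4{\pi^2}\Big(\log^2n-\sum_{q_k\le n}\log^2\frac{\min(q_{k+1},n)}{q_k}\Big)+O_\alpha(\log n\log\log n).$$
*The ratio $I_n(\alpha)/\log^2n$ converges if and only if $\alpha$ has irrationality exponent $2$, and then its limit is $4/\pi^2$. In particular, $\omega=\Omega=4/\pi^2$ in Theorem B.*

**Corollary 2.2.** *Let $P$ be any convex polytope and $c(P)=\frac1{\pi^dd!}\sum_FM_F$. All limit points of $\mathcal L(nP)/\log^dn$ lie between $c(P)$ and $\frac{d^d}{d!}c(P)$. The limit exists if the vertices of $P$ are algebraic, and equals $c(P)$ if the facet normals are rational. For almost every matrix $T_0$, the ratio $\mathcal L(nT_0P)/\log^dn$ tends to $\frac{d^d}{d!}c(P)$.*

**Remark 2.1.** For integers $n_1\mid n_2$, Theorem 2.3 recovers Kuznetsova's main term $\frac{16}{\pi^4}(2\ell_1\ell_2-\ell_1^2)$ for the rhombus. For the triangle it gives $\frac2{\pi^3}(4\ell_1\ell_2-\ell_1^2)$. The April 2020 version of [KLi], after division by the normalizing factor $(2\pi)^2$, has $2\ell_1\ell_2+\ell_1^2$ in the bracket. The difference arises in the proof of Lemma 3.6 there, where $\sum_{1\le|k|\le K}1/|k|$ is counted as $\log K$ instead of $2\log K$.

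**Remark 2.2.** For $d\ge3$ we do not identify the $\log\log$ term for every $\mathbf n$, only for almost all directions.

## 3. Auxiliary results and proofs

Let $\Gamma=T^{-1}(\mathbb Z^d-y)$ and $\hat f(\xi)=\int f(x)\mathrm e(-x\cdot\xi)\,dx$. Write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L_1(\mathbb T^d)$ and $L_1(\mathbb R^d)$. Put
$$\mathcal Df(x)=\sum_{k\in\mathbb Z^d}f(T^{-1}(k-y))\,\mathrm e(-k\cdot x),$$
$$\mathcal SG(x)=|\det T|\sum_{k\in\mathbb Z^d}\mathrm e(-y\cdot(x+k))\,G(T^t(x+k)).$$
Then $\mathcal L(TP+y)=\|\mathcal D1_P\|$. By Poisson summation, $\mathcal Df=\mathcal S\hat f$ for $f\in C_c^\infty$.

Separating the largest term gives $|\sum z_k|\ge\sum|z_k|-\sum_{k\ne k'}\min(|z_k|,|z_{k'}|)$. Therefore
$$0\le\|G\|_1-\|\mathcal SG\|\le\sum_{m\in\Lambda\setminus0}\int\min(|G(\xi)|,|G(\xi+m)|)\,d\xi.\tag{3.1}$$

We shall approximate $\mathcal D1_P$ by $\mathcal SG$ for an explicit $G$ (Lemma 3.4), compare $\|\mathcal SG\|$ with $\|G\|_1$ (Lemma 3.7), and compute $\|G\|_1$ (Lemma 3.8). All bases below belong to a finite list depending only on $P$.

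**Lemma 3.1.** *There are integers $L_j\asymp\ell_j$ such that*
$$\Omega_{\mathbf a}\subset\mathcal R:=\bigcup_\sigma X_\sigma,\qquad X_\sigma=\prod_i[0,L_{\sigma(i)}),$$
*where $\sigma$ runs over all permutations. For $\delta\in[0,\infty)^d$,*
$$|\{s\in\Omega^\tau_{\mathbf a}\cap X_\sigma:s+\delta\notin\Omega_{\mathbf a}^\tau\}|\le\sum_i\delta_i\prod_{k\ne i}L_{\sigma(k)}.\tag{3.2}$$

*Proof.* Take independent $m_1,\dots,m_j\in\Lambda$ of norm at most $w_j$, and any $j-1$ of the forms $a_i\cdot\xi$. On the $(N+1)^j$ vectors $\sum c_km_k$, $0\le c_k\le N$, these forms take values $O(Nw_j)$. If $N$ is a suitable fixed power of $w_j$, the pigeonhole principle gives a nonzero $m\in\Lambda$ on which the chosen forms have modulus at most $1$, and the others at most $w_j^C$. So the $j$-th smallest coordinate of any $s\in\Omega_{\mathbf a}$ is less than $L_j=\lceil C\ell_j\rceil$.

The set $Y=\Omega_{\mathbf a}^\tau\cap X_\sigma$ is closed under decreasing coordinates within $[0,\infty)^d$. Hence $\{s\in Y:s+\delta\in Y\}$ is a translate of $Y\cap\{s\ge\delta\}$, which gives (3.2). ∎

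We record some consequences. The set $\mathcal R$ has $O(\ell_1\Pi)$ integer points. For any fixed direction in $\mathbb N^d$, they lie on $O(\Pi)$ lines with that direction.

For $h\ge1$, the *$h$-margin* is the set of $s\in\Omega^\tau_{\mathbf a}$ such that $s+h\mathbf1\notin\Omega^\tau_{\mathbf a}$, or $\min s_i\le h$, or $|s_i-s_k|\le h$ for some $i\ne k$. Its volume and its number of integer points are $O(h\Pi)$.

If $\mathbf a$ and $\mathbf b$ are adapted to $F$ and $s_1\le\dots\le s_d$, then $B_{\mathbf a}(s)\subset B_{\mathbf b}(s+C\mathbf1)$ and vice versa. Thus
$$|\Omega^\tau_{\mathbf a}\cap\{s_1\le\dots\le s_d\}|=V_F^\tau+O(\Pi).\tag{3.3}$$

**Lemma 3.2.** *Let $Q$ be a set of diameter $O(1)$ defined by $O(1)$ linear inequalities, strict or not. Suppose that $m\cdot x$ has oscillation $O(1)$ on $Q$ for some $m\in\Lambda\setminus0$. Then $\|\mathcal D1_Q\|\lesssim\Pi$. Such an $m$ exists if $Q$ lies in a hyperplane.*

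*Proof.* Moving the bounding hyperplanes slightly, we may assume that $Q$ is a closed polytope with nonempty interior. Exchange $m$ for one of the vectors realizing $w_1,\dots,w_d$. We obtain independent integer linear forms whose oscillations on $TQ$ are $O(1),O(w_2),\dots,O(w_d)$. Then $\mathbb Z^d$ has a basis with the same property [Ca, Ch. V]. A unimodular map and an integer translation therefore take $TQ+y$ into $[0,C]\times\prod_{j\ge2}[0,Cw_j]$, and Theorem A applies.

If $Q$ lies in a hyperplane, the vectors $m$ with oscillation at most $1$ form a symmetric convex set of infinite volume. Minkowski's theorem gives the last claim. ∎

Fix a triangulation of $P$. A *corner* is a simplex of the triangulation together with one of its vertices $v$. We denote it by the basis $\mathbf a$ of edge vectors issuing from $v$, and use the coordinates
$$x=v+\sum u_ia_i,\qquad \eta_i=a_i\cdot\xi,\qquad s(\xi)=(\log|\eta_1|,\dots,\log|\eta_d|).$$
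For $s\in\mathbb N_0^d$, let $C_s=\{x:e^{-s_i-1}\le u_i\le e^{-s_i+1}\text{ for all }i\}$.

**Lemma 3.3.** *The set $C_s$ meets $\Gamma$ for only $O(\Pi)$ integer points $s\in\mathcal R\setminus\Omega_{\mathbf a}$.*

*Proof.* It suffices to show that there are $O(1)$ such points on each line with direction $\nu=(1,2,\dots,d)$. Let $s^0$ be the first point of $\mathbb N_0^d\setminus\Omega_{\mathbf a}$ on the line, and choose a nonzero $m\in\Lambda\cap B_{\mathbf a}(s^0)$.

The form $m\cdot x$ is constant modulo $1$ on $\Gamma$. Hence $\sum_i(a_i\cdot m)u_i\in\theta+\mathbb Z$ on $\Gamma$, for some $|\theta|\le1/2$. On $C_{s^0+t\nu}$ the $i$-th term has modulus $\asymp c_ie^{-it}$, where $c_i=|a_i\cdot m|e^{-s_i^0}\le1$. So for $t\ge t_0(d)$, a point of $\Gamma\cap C_{s^0+t\nu}$ must satisfy
$$\sum_i(a_i\cdot m)u_i-\theta=0 .$$
Put $c_0=|\theta|$. Not all terms vanish, so two nonzero terms are comparable: $c_ie^{-it}\asymp c_ke^{-kt}$ for some $0\le i<k\le d$. This leaves $O(1)$ values of $t$. ∎

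Define
$$G^\tau_{\mathbf a}(\xi)=\frac{|\det\mathbf a|\,\mathrm e(-v\cdot\xi)}{(2\pi i)^d\eta_1\cdots\eta_d}\,1_{\Omega^\tau_{\mathbf a}}(s(\xi)),\qquad G^\tau=\sum_{\text{corners}}G^\tau_{\mathbf a}.$$
By the *mass* of a set we mean the integral of $|G_{\mathbf a}^\tau|$ over it. For $Y\subset\Omega^\tau_{\mathbf a}$, the set $\{s(\xi)\in Y\}$ has mass $\pi^{-d}|Y|$. The *cells* are the sets
$$E_t=\{\xi:\lfloor\log^+|\eta_i|\rfloor=t_i\text{ for all }i\}\subset B_{\mathbf a}(t+\mathbf 1),\qquad t\in\mathbb N_0^d .$$
The function $G^\tau_{\mathbf a}$ lives on the cells with $t\in\Omega^\tau_{\mathbf a}$, and $|G^\tau_{\mathbf a}|\lesssim1/|B_{\mathbf a}(t)|$ on $E_t$.

**Lemma 3.4.** *For every $\tau\ge0$, $\ \|\mathcal D1_P-\mathcal SG^\tau\|\lesssim\Pi+\sqrt{\tau\Pi}$.*

*Proof.* By Lemma 3.2 we may discard the lower-dimensional faces of the triangulation. For each simplex $S$, choose $\phi_v\in C_c^\infty$ with $\sum_v\phi_v=1$ on $S$, such that $\phi_v=0$ where the barycentric coordinate of $v$ is nonpositive. Then $\phi_v(v)=1$, and $1_{\operatorname{int}S}$ is the sum over $v$ of the functions $f=\phi_v1_{\{u_1,\dots,u_d>0\}}$. It remains to compare $\mathcal Df$ with $\mathcal SG_{\mathbf a}^\tau$ for one corner.

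Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[e,\infty)$. Put $\rho(u)=\chi(u)-\chi(eu)$. Then
$$f=\sum_{s\in\mathbb N_0^d}f_s,\qquad f_s=\phi_v\prod_i\rho(e^{s_i}u_i).$$
The function $f_s$ is supported in $C_s$, and $|\hat f_s|\lesssim\prod_ie^{-s_i}(1+e^{-s_i}|\eta_i|)^{-2}$. Hence
$$\int_{E_t}|\hat f_s|\lesssim e^{-|s-t|_1},\qquad\|\mathcal Df_s\|\le\|\hat f_s\|_1\lesssim1.\tag{3.4}$$
We split the indices $s$ into four groups.

1) *$s\notin\mathcal R$.* These indices form $O(1)$ disjoint products of intervals, each with lowest point $p\notin\Omega_{\mathbf a}$. Over such a product, the sum of the $f_s$ telescopes to $\phi_v\prod g_i(u_i)$, where $g_i$ is supported in $[0,e^{1-p_i}]$ and has variation $O(1)$. So $\prod g_i(u_i)$ is an integral, against a measure of variation $O(1)$, of indicators of parallelepipeds inside $\{0\le u_i\le e^{1-p_i}\}$. Lemma 3.2 applies to each of them, with a nonzero $m\in\Lambda\cap B_{\mathbf a}(p)$. Since $\|\mathcal D(\phi_vg)\|\le\|\hat\phi_v\|_1\|\mathcal Dg\|$, this group contributes $O(\Pi)$.

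2) *$s\in\mathcal R\setminus\Omega_{\mathbf a}$.* The contribution is $O(\Pi)$ by Lemma 3.3 and (3.4).

3) *$s\in\Omega_{\mathbf a}\setminus\Omega^\tau_{\mathbf a}$.* Fix a Schwartz function $\psi\ge1_{[0,e]}$ with $\hat\psi$ supported in $[-1,1]$. In Poisson's formula for $\prod\psi(e^{s_i}u_i)$ over $\Gamma$, only the zero frequency survives. Hence
$$\#(\Gamma\cap C_s)\lesssim|\det T|e^{-s_1-\dots-s_d}<\tau .$$
Summing geometric series along lines with direction $\mathbf1$, we find that these $C_s$ contain $O(\tau\Pi)$ points of $\Gamma$ in all. The sum of the $f_s$ is bounded, so by Parseval's identity the contribution is $O(\sqrt{\tau\Pi})$.

4) *$s\in\Omega':=\Omega^\tau_{\mathbf a}\cap\mathbb Z^d$.* It suffices to show that $\|\sum_{\Omega'}\hat f_s-G^\tau_{\mathbf a}\|_1\lesssim\Pi$. Let $E=\bigcup_{t\in\Omega'}E_t$. If $s\in\Omega'$ and $t\in\mathbb N_0^d\setminus\Omega'$, then $s$ lies in the $|s-t|_1$-margin. So (3.4) gives
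$$\Big\|\sum_{s\in\Omega'}\hat f_s-\hat f1_E\Big\|_1\lesssim\sum_{s\in\Omega',\,t\notin\Omega'}e^{-|s-t|_1}\lesssim\sum_{k\in\mathbb Z^d}e^{-|k|_1}|k|_1\Pi\lesssim\Pi .$$
Integration by parts in each $u_i$ gives $|\hat f|\lesssim\prod(1+|\eta_i|)^{-1}$. When all $|\eta_i|\ge1$, it also gives
$$\hat f(\xi)=\frac{|\det\mathbf a|\,\mathrm e(-v\cdot\xi)}{(2\pi i)^d\eta_1\cdots\eta_d}\Big(1+O\Big(\sum_i\frac1{|\eta_i|}\Big)\Big).$$
By the first estimate, the cells with $t$ in the $1$-margin contribute $O(\Pi)$. On the other cells of $E$ we have $s(\xi)\in\Omega_{\mathbf a}^\tau$, and the error is at most $C\sum_i\int_{\mathcal R}e^{-s_i}ds\lesssim\Pi$. ∎

The next two lemmas control overlaps modulo $\Lambda$.

**Lemma 3.5.** *Let $A\ge4$, let $p$ be a seminorm on $\mathbb R^d$, and let $H$ be a discrete subgroup on which $p$ takes no value in $(0,A)$. Put*
$$Z=\{\xi:p(\xi-m)\le1\text{ for some }m\in H\text{ with }p(m)\ne0\}.$$
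*Then $|Z\cap K|\le4d|K|/A$ for every convex body $K\ni0$.*

*Proof.* A ray from the origin on which $p=0$ misses $Z$. Parametrize any other ray by $r=p(\xi)$. It meets $Z$ in intervals of length at most $2$, at distance at least $A-2$ from each other and from $0$. Thus
$$\int_{Z\cap[0,r_0]}r^{d-1}dr\le \frac{2r_0^d}{A-2}\le\frac{4d}A\int_0^{r_0}r^{d-1}dr .$$
Integrate in polar coordinates. ∎

Let $\lambda_{\mathbf a}(s)$ be the first minimum of $\Lambda$ with respect to $B_{\mathbf a}(s)$. For a point $\xi$ at which $G_{\mathbf a}^\tau\neq0$, we call $\lambda_{\mathbf a}(s(\xi))$ its *depth*. Below, points are deleted from each $G^\tau_{\mathbf a}$ separately.

**Lemma 3.6.** *Suppose that $O(1)$ nonzero vectors of $\Lambda$ are marked for each cell of each corner. One can delete mass $O(\Pi)$ so that the following holds. If $\xi,\xi'$ are remaining points, of any corners, and $\xi'$ is at least as deep as $\xi$, then $\xi'-\xi$ is not a nonzero integer multiple of a vector marked for the cell of $\xi$.*

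*Proof.* Let $m$ be marked for $E_t$, and put $A=\lambda_{\mathbf a}(t)/e$. For each edge vector $a$ of the triangulation with $a\cdot m\ne0$, delete the points $\xi\in E_t$ with
$$\operatorname{dist}\Big(\frac{a\cdot\xi}{a\cdot m},\mathbb Z\setminus0\Big)\le\frac1A .$$
They have mass $O(1/A)$. This is trivial if $A<4$, and otherwise follows from Lemma 3.5 with $H=\mathbb Zm$ and $p(\xi)=A|a\cdot\xi/a\cdot m|$. Now $\lambda_{\mathbf a}>1$ on $\Omega_{\mathbf a}$ and $\lambda_{\mathbf a}(t-\mathbf1)=e\lambda_{\mathbf a}(t)$. Summing along lines with direction $\mathbf 1$, we see that the total deleted mass is $O(\Pi)$.

Suppose that $\xi\in E_t$, that $\xi'=\xi+jm$ with $j\ne0$, and that $\xi'$ is at least as deep as $\xi$. Then $\xi'$ has depth at least $A$. So some edge vector $a$ of its corner satisfies $|a\cdot m|\ge A|a\cdot\xi'|$. This says $|a\cdot\xi/a\cdot m+j|\le1/A$, so $\xi$ was deleted. ∎

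**Lemma 3.7.** *(a) $\|\mathcal SG^0\|=\|G^0\|_1+O(R)$.*

*(b) If $d=2$ and $\tau=\Pi$, then $\|\mathcal SG^\tau\|=\|G^\tau\|_1+O(\Pi)$.*

*Proof.* (a) Put $N=\lceil\ell_1\rceil$ and $A=4\ell_1^{d+1}$. For each corner, cut each $X_\sigma$ into $N^d$ congruent blocks. Call a block with upper vertex $c$ *good* if $c\in\Omega_{\mathbf a}$ and the second minimum of $\Lambda$ with respect to $B_{\mathbf a}(c)$ is at least $2A$.

Let $\sigma(i_0)=1$. Suppose that $2AB_{\mathbf a}(c)$ contains two independent lattice vectors. By the pigeonhole principle, some nonzero combination $m$ of them, with integer coefficients $O(A)$, has $|a_{i_0}\cdot m|\le e^{c_{i_0}}$. Hence every block that is not good satisfies
$$c+\log(CA^2)(\mathbf1-\mathbf e_{i_0})\notin\Omega_{\mathbf a}.$$
Apply (3.2) with $\delta_{i_0}=L_1/N$ and $\delta_i=L_{\sigma(i)}/N+\log(CA^2)$ for $i\ne i_0$. The points $\xi$ for which $s(\xi)$ lies in no good block have mass
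$$\lesssim\ell_1\Pi/N+\ell_1\ell_3\cdots\ell_d\log A\lesssim R .$$
Delete them.

For a good block, let $\|\cdot\|_c$ be the norm with unit ball $B_{\mathbf a}(c)$. Let $\lambda_1\le\lambda_2$ be its first two minima and $m_c$ a shortest nonzero lattice vector. Put $p_c(\xi)=\min_{u\in\mathbb R}\|\xi+um_c\|_c$. For $m\in\Lambda\setminus\mathbb Zm_c$,
$$p_c(m)\ge\lambda_2-\lambda_1/2\ge A .$$
Let $Z_c$ be the set of Lemma 3.5 for $p_c$ and $\Lambda$. It has mass $O(1/A)$ in each cell of each corner. There are $O(\ell_1\Pi)$ cells and $O(\ell_1^d)$ blocks, so deleting all the $Z_c$ from all corners costs $O(\Pi)$.

Finally, mark for $E_t$ the vectors $m_c$ of the good blocks of its corner that meet $t+[0,1)^d$. There are $O(1)$ of them, because the blocks have sides $\gtrsim1$. Apply Lemma 3.6.

Suppose two remaining points satisfy $\xi'-\xi=m\in\Lambda\setminus0$, with $\xi'$ at least as deep as $\xi$. Let $s(\xi)$ lie in the good block with vertex $c$. Then $p_c(\xi'-m)\le1$. Since $\xi'\notin Z_c$, we get $m\in\mathbb Zm_c$, contrary to Lemma 3.6. So the right side of (3.1) vanishes for what remains of $G^0$. This proves (a).

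(b) Attach to each cell $E_t$ the box $B=B_{\mathbf a}(t+\mathbf1)$, with support function $h_B$. Delete the $O(\Pi)$ cells for which $2B\cap\Lambda\ne\{0\}$. For each ordered pair $a,a'$ of nonparallel edge vectors, mark for $E_t$ a primitive $m^*\in\Lambda$ that minimizes $|a'\cdot m|$ among the nonzero lattice vectors with $|a\cdot m|\le4h_B(a)$. Apply Lemma 3.6.

Suppose that remaining points $\xi,\xi'$, with boxes $B,B'$, satisfy $\xi'-\xi=m\in\Lambda\setminus0$, with $\xi'$ at least as deep as $\xi$. Put $K=B+B'$, so that $m\in K$. We claim that $8K$ contains two independent lattice vectors.

The polygon $K$ is the intersection of the strips $|a\cdot z|\le h_K(a)$ over the edge vectors $a$. Choose $a,a'$ maximizing $|\det(a,a')|/(h_K(a)h_K(a'))$. By Cramer's rule, the corresponding two strips meet in a parallelogram $K'\subset2K$.

If $h_B\le h_K/4$ at both $a$ and $a'$, then $B\subset K/2$, whence $K\subset2B'$. This is impossible, as $m\in K$. So we may assume $h_K(a)\le4h_B(a)$. Then $m$ competes in the definition of $m^*$, and hence $m^*\in4K'\subset8K$. By Lemma 3.6, $m$ and $m^*$ are independent. The claim follows.

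Triangulating the convex hull of $8K\cap\Lambda$ into lattice triangles now gives $\#(K\cap\Lambda)\lesssim|K|/|\det T|$. Also $|B\cap(B'+z)|\le4|B\cap B'|$ for all $z$. For $z\in K$ we have $|2B\cap(2B'+z)|\ge|B\cap B'|$, and integration in $z$ gives $|K||B\cap B'|\le16|B||B'|$. Therefore
$$\sum_{m\in\Lambda}|B\cap(B'+m)|\lesssim\frac{|B||B'|}{|\det T|}$$
for every pair of boxes that contributes to (3.1). Since $\min(|B|^{-1},|B'|^{-1})\le(|B||B'|)^{-1/2}$, the right side of (3.1) for what remains of $G^\tau$ is
$$\lesssim\frac1{|\det T|}\Big(\sum_B|B|^{1/2}\Big)^2\lesssim\frac{\Pi^2}{\tau}=\Pi .$$
Here we used $|B|\lesssim|\det T|/\tau$ and summed along lines with direction $\mathbf1$. ∎

**Lemma 3.8.** *Uniformly in $\tau\geq0$, one has $\|G^\tau\|_1=\pi^{-d}\sum_FM_FV_F^\tau+o(\ell_1\Pi)$ as $w_1\to\infty$. For commensurable $P$, the remainder is $O(\Pi)$ for all $w_1\ge3$.*

*Proof.* We first show that $\Phi_F$ is additive over the triangulation. For a point $x$ and small $u>0$, consider
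$$\sum_{\epsilon\in\{\pm1\}^d}\epsilon_1\cdots\epsilon_d\,1_P(x+\epsilon_1ub_1+\epsilon_2u^2b_2+\dots+\epsilon_du^db_d).$$
The sum over $\epsilon_d$ vanishes unless $x$ lies in a facet parallel to $F_{d-1}$. In that case it produces the signed indicator of this facet. By induction, the whole sum is the coefficient of $\mathrm e(-x\cdot\xi)$ in $\Phi_F$. For small $u$ the points involved avoid any given hyperplane, so this coefficient is additive.

Split each $G^\tau_{\mathbf a}$ into $d!$ parts according to the order of the $|\eta_i|$. In each part, renumber the edges so that $|\eta_1|\le\dots\le|\eta_d|$. Then $\mathbf a$ is adapted to some flag $F$, and $a_i=\sum_{k\le i}c_{ik}b_k$. Put $\zeta_i=b_i\cdot\xi$ and $r_i=\log|\zeta_i|$. For a large constant $h$, let
$$Y_F=\{\xi:\ r_1\ge h,\ \ r_{i+1}\ge r_i+h\text{ for }i<d,\ \ r+h\mathbf1\in\Omega^\tau_{\mathbf b}\}.$$
On $Y_F$ we have $\eta_i=c_{ii}\zeta_i(1+O(\kappa))$, where $\kappa=\max_i|\zeta_i/\zeta_{i+1}|$. So the part in question is nonzero throughout $Y_F$. Exchanging the roles of $\mathbf a$ and $\mathbf b$ shows that its points outside the $2h$-margin lie in $Y_F$.

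On $Y_F$ the part equals
$$\frac{\operatorname{sgn}(c_{11}\cdots c_{dd})\,\mathrm e(-v\cdot\xi)+O(\kappa)}{(2\pi i)^d\zeta_1\cdots\zeta_d}.$$
The sign is that of the corresponding chain of faces of the simplex. The term $O(\kappa)$ contributes $O(\Pi)$, by the bound for margins. By additivity,
$$\Big\|G^\tau-\sum_F\frac{\Phi_F1_{Y_F}}{(2\pi i)^d\zeta_1\cdots\zeta_d}\Big\|_1\lesssim\Pi,$$
where $F$ runs over the finitely many flags that occur.

The sets $Y_F$ are disjoint. Indeed, suppose $F_j\ne F_j'$ and fix $b\in F_j\setminus F'_j$. On $Y_F\cap Y_{F'}$,
$$|\zeta_j|\gtrsim|b\cdot\xi|\gtrsim|\zeta'_{j+1}|\ge e^h|\zeta_j'| .$$
By symmetry $|\zeta'_j|\gtrsim e^h|\zeta_j|$ as well, which is impossible for large $h$.

Up to mass $O(\Pi)$, the set $Y_F$ is a union of $V_F^\tau+O(\Pi)$ cells $E_t$ of the basis $\mathbf b$. On a cell with $\min t_i=k\ge1$,
$$\int_{E_t}\frac{|\Phi_F|\,d\zeta}{|\zeta_1\cdots\zeta_d|}=2^dM_F+O(\varepsilon_k),\qquad\varepsilon_k\to0 .$$
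This holds because $|\Phi_F|$ is a uniform limit of trigonometric polynomials, and each nonconstant exponential contributes $O(e^{-k})$. If $|\Phi_F|$ is periodic, tiling by period domains gives $\varepsilon_k=e^{-k}$. Finally, $k<L_1$, and each value of $k$ occurs for $O(\Pi)$ cells. Summation completes the proof. ∎

**Proof of Theorem 2.1.** Combine Lemmas 3.4, 3.7 and 3.8, with $\tau=0$ for (i) and (ii), and with $\tau=\Pi=\ell_2$ for (iii). ∎

**Proof of Theorem 2.2.** Take $P=\Delta(\mathbf1)$ and $T=\operatorname{diag}\mathbf n$. Each flag with $\Phi_F\ne0$ has two chains. They start at the two ends of an edge and have opposite signs, so $M_F=4/\pi$. Chains correspond to vertices with an ordering of their edges. Writing $\Omega_v^\tau$ for the set attached to the corner at $v$, we get from (3.3)
$$\pi^{-d}\sum_FM_FV_F^\tau=\frac2{\pi^{d+1}}\sum_v|\Omega_v^\tau|+O(\Pi).\tag{3.5}$$

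At the origin, $\Omega_0=\prod[0,\log n_i)$. At $\mathbf e_j$ the edges are $-\mathbf e_j$ and $\mathbf e_i-\mathbf e_j$, $i\ne j$. Call the corresponding coordinates $s_0$ and $\log t_i$. The box contains no nonzero lattice vector with vanishing $j$-th coordinate exactly when all $t_i<n_i$. It contains none of the other lattice vectors exactly when $e^{s_0}<n_jQ_j(t)$. Thus
$$|\Omega_{\mathbf e_j}|=\int\log(n_jQ_j)\,d\mu_j ,$$
and (2.1) follows.

For $P=\Diamond(\mathbf1)$, each flag has four chains, two in each of two opposite facets. They start at $\pm v,\pm v'$, where $[v,v']$ is an edge. So $|\Phi_F|$ is $4|\sin\pi(v-v')\cdot\xi|$ times the modulus of the sine or cosine of $\pi(v+v')\cdot\xi$, and $M_F=16/\pi^2$. The $2^d$ facets contribute equally, since reflections preserve $\Lambda$. By (3.3),
$$\sum_FV_F^\tau=2^{d-2}\sum_j\big|\Omega^\tau_{\mathbf e_j}\cap\{s_0\ge\max_i\log t_i\}\big|+O(\Pi).\tag{3.6}$$
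With $\tau=0$ this gives the second formula. ∎

**Proof of Theorem 2.3.** We evaluate (3.5) and (3.6) for $\tau=\ell_2$, noting that $\log^2\tau\lesssim\ell_2$. First, $|\Omega_0^\tau|=\ell_1\ell_2+O(\ell_2)$. At $\mathbf e_j$ there is the additional constraint $e^{s_0}\le n_1n_2/(\tau t)$. Hence $|\Omega^\tau_{\mathbf e_2}|=\ell_1\ell_2+J$, where
$$J=\int_1^{n_1}\log\min\Big(Q_2\Big(\frac{n_1}x\Big),\frac x\tau\Big)\frac{dx}x .$$

For $t<n_1$, both $Q_1(t)$ and $Q_2(t)$ are determined by the positive solutions of $|pn_1-qn_2|\le t$, so $n_1Q_1(t)\asymp n_2Q_2(t)$. For $t\ge n_1$ we have $Q_1(t)=1$. Thus
$$|\Omega^\tau_{\mathbf e_1}|=\ell_1\ell_2+J+\ell_1(\ell_2-\ell_1)+O(\ell_2).$$
In (3.6), the condition $s_0\ge\log t$ removes the range $t\ge n_1$. It also removes an area $\ell_1^2/2+O(\log^2\tau)$ at each of the two vertices. Both formulas therefore follow from Theorem 2.1(iii) once we show that $J=\ell_1^2/2-\mathcal I+O(\ell_2)$.

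By the best approximation property of convergents, $q(x/2)\le Q_2(n_1/x)\le q(x)$, where $q(x)=1$ for $x<1$. So replacing $Q_2(n_1/x)$ by $q(x)$ changes $J$ by $O(\ell_1)$. Replacing $\tau$ by $\ell_1$ changes it by at most $\ell_1\log(\ell_2/\ell_1)\le\ell_2$. The resulting integral equals $\ell_1^2/2-\mathcal I$. ∎

**Proof of Theorem 2.4.** After rescaling $n$, we may take $\alpha$ uniformly distributed in $[1,b]^d$. Constants may now depend on $b$. Let $\ell=\log n$, let $2^{k-1}<\ell\le2^k$, and put $\Pi_k=2^{k(d-1)}\asymp\Pi$. In the variable $\zeta=\xi/n$, the lattice consists of the points $\alpha m=(\alpha_im_i)_i$, $m\in\mathbb Z^d$.

The forms at the corner $0$ are the $\zeta_i$. Those at $\mathbf e_j$ are $-\zeta_j$ and the $\zeta_i-\zeta_j$. Call all of them *short*, except for $-\zeta_j$ at $\mathbf e_j$. Suppose that the short forms of one corner at $\zeta$, and of one corner at $\zeta'$, have modulus at most $1/8$. Then the coordinates of $\zeta-\zeta'$ differ from each other by at most $1/2$. So if $\zeta-\zeta'=\alpha m\ne0$, no $m_i$ vanishes. For such $m$, the substitution $\alpha\mapsto\alpha m$ gives
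$$\mathbb E\sum_{m_1\cdots m_d\ne0}g(\alpha m)\lesssim\int g\qquad(g\ge0).\tag{3.7}$$
We apply this twice.

First, consider the points $r\in[-2^k,\infty)^d$ with $e^{r_i}\le1/8$ for the short forms and $e^{r_1+\dots+r_d}\le k^{-2}$. Let $N_k$ be the volume, summed over the corners, of those $r$ for which $B_{\mathbf a}(r)$ contains some $\alpha m\ne0$. By (3.7), $\mathbb EN_k\lesssim\int e^{r_1+\dots+r_d}dr\lesssim\Pi_k/k^2$.

Second, let $H_v(\zeta)$ be the reciprocal of the product of the moduli of the forms at $v$. Set it to zero unless all these moduli are at least $e^{-2^k}$, the short ones are at most $1/8$, and $H_v\ge k^2\Pi_k$. For $H=\max_vH_v$ we have $|\{H>u\}|\lesssim\Pi_k/\max(u,k^2\Pi_k)$. Put
$$O_k=\sum_{m\ne0}\int\min(H(\zeta),H(\zeta+\alpha m))\,d\zeta .$$
By (3.7), $\mathbb EO_k\lesssim\int_0^\infty|\{H>u\}|^2du\lesssim\Pi_k/k^2$.

Hence $\sum_k(N_k+O_k)/\Pi_k<\infty$ almost surely. Fix such an $\alpha$, so that $N_k+O_k=O_\alpha(\Pi)$.

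Every $s\in\Omega_v$ has $s_i\le\ell+O(1)$ for the short forms, and $\sum s_i\le d\ell+O(1)$ by Minkowski's theorem. Conversely, apart from a set of volume at most $N_k$, the set $\Omega_v$ contains all $s\ge0$ with $s_i\le\ell-\log8$ for the short forms and $\sum s_i\le d\ell-2\log k$. For $\tau\in\{0,\ell^{d-1}\}$ it follows that
$$|\Omega^\tau_{\mathbf e_j}|=\frac{d+1}2\ell^d-\ell^{d-1}\log^+\tau+O(\Pi\log k),\qquad|\Omega_0^\tau|=\ell^d+O(\Pi).\tag{3.8}$$

Take $\tau=\ell^{d-1}$, and delete from the corner at $v$ the points with $H_v(\xi/n)=0$. This costs mass $O(\Pi\log k)$. What remains of $G^\tau$ is $O(n^{-d}H(\xi/n))$, so for it the right side of (3.1) is $O(O_k)$. Lemmas 3.4 and 3.8, together with (3.5), give
$$\mathcal L(n\Delta(\alpha))=\frac2{\pi^{d+1}}\sum_v|\Omega_v^\tau|+O(\Pi\log k).$$
Since $\log k\asymp\log\log\log n$, the expansion follows from (3.8). For $\tau=0$, (3.8) shows that the main term of (2.1) is $(d^2+d+2)\pi^{-d-1}\ell^d+O(\Pi\log k)$. This proves the last assertion. ∎

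**Proof of Corollary 2.1.** Adding an integer to $\alpha$, we may assume $\alpha>1$. For integer $n$, the map $u\mapsto n-u$ takes $nW_\alpha$ to $\Delta(n,\alpha n)$. For this triangle,
$$2\mathcal I=2\int_1^n\log\frac x{q(x)}\,\frac{dx}x+O(\log n\log\log n)=\sum_{q_k\le n}\log^2\frac{\min(q_{k+1},n)}{q_k}+O(\log n\log\log n).$$
Comparing (1.1) with Theorem B gives the formula.

If $\alpha$ has exponent $2$, as almost every $\alpha$ does, then $\log(q_{k+1}/q_k)=o(\log q_k)$. The sum is then $o(\log^2n)$. For larger exponents there is no limit, by Theorem B. ∎

**Proof of Corollary 2.2.** Let $T=nT_0$ with $T_0$ fixed, and $\ell=\log n$. By Theorem 2.1(ii), it suffices to study $V_F/\ell^d$. We have
$$[0,\ell-C]^d\subset\Omega_{\mathbf b}\subset\{s\ge0:\textstyle\sum s_i\le d\ell+C\},$$
the second inclusion by Minkowski's theorem. So the limit points of $V_F/\ell^d$ lie between $1/d!$ and $d^d/d!^2$. If $T_0=I$ and $F_{d-1}$ has an integer normal, then $s_d\le\ell+C$ on $\Omega_{\mathbf b}$, and the lower value is the limit.

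Let $\varepsilon>0$ and $m\in\mathbb Z^d\setminus0$. The matrices $T_0$ in a fixed ball with $\prod_i|b_i\cdot T_0^tm|\le|m|^{-\varepsilon}$ form a set of measure $O(|m|^{-d-\varepsilon/2})$. By the Borel–Cantelli lemma, for almost every $T_0$ this product is at least $c_\varepsilon|m|^{-\varepsilon}$ for all $m\neq0$ and all $\varepsilon$. If $nT_0^tm\in B_{\mathbf b}(s)$ with $s\ge0$ and $\sum s_i\le(d-\delta)\ell$, then $|m|\lesssim n^d$ and the product is at most $n^{-\delta}$. This is impossible for large $n$, so the upper value is the limit.

Finally, let $T_0=I$ and let the vertices be algebraic. Then $\mathbf b$ is algebraic. We use the parametric subspace theorem ([FW]; see [BS, Theorem 3] for a one-point manifold). It states that for a real algebraic invertible matrix $L$ and real numbers $A_i$, the first minimum $\lambda(\ell)$ of the lattice $\operatorname{diag}(e^{A_i\ell})L\mathbb Z^d$ is such that $\ell^{-1}\log\lambda(\ell)$ converges. Taking $A_i=1-c_i$, we see that
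$$\gamma(c)=\lim_{\ell\to\infty}\ell^{-1}\log\lambda_{\mathbf b}(\ell c)$$
exists for all $c\in\mathbb R^d$. Since $\gamma(c+u\mathbf1)=\gamma(c)-u$, the set $\{\gamma=0\}$ is null. By dominated convergence, $V_F/\ell^d$ tends to the volume of $\{0\le c_1\le\dots\le c_d:\gamma(c)>0\}$. ∎

## References

[Be] E. S. Belinsky, *Behavior of the Lebesgue constants of certain methods of summation of multiple Fourier series*, in: Metric Questions of the Theory of Functions and Mappings, Naukova Dumka, Kiev, 1977, 19–39.

[BS] E. Breuillard, N. de Saxcé, *A subspace theorem for manifolds*, arXiv:2101.04055.

[Ca] J. W. S. Cassels, *An Introduction to the Geometry of Numbers*, Springer, 1959.

[Da] I. K. Daugavet, *On the Lebesgue constants for double Fourier series*, Methods of Computations, Leningrad Univ. **6** (1970), 8–13.

[FW] G. Faltings, G. Wüstholz, *Diophantine approximations on projective spaces*, Invent. Math. **116** (1994), 109–138.

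[KLi] Yu. Kolomoitsev, E. Liflyand, *Asymptotics of the Lebesgue constants for a $d$-dimensional simplex*, arXiv:2004.12236.

[KL1] Yu. Kolomoitsev, T. Lomako, *On the growth of Lebesgue constants for convex polyhedra*, Trans. Amer. Math. Soc. **370** (2018), 6909–6932.

[KL2] Yu. Kolomoitsev, T. Lomako, *Asymptotics of the Lebesgue constants for bivariate approximation processes*, arXiv:2009.07114.

[Ku] O. I. Kuznetsova, *The asymptotic behavior of the Lebesgue constants for a sequence of triangular partial sums of double Fourier series*, Siberian Math. J. **18** (1977), 449–454.

[LL] N. Lev, B. Liu, *Spectrality of polytopes and equidecomposability by translations*, arXiv:1902.00876.

[NP] F. L. Nazarov, A. N. Podkorytov, *The behavior of the Lebesgue constants of two-dimensional Fourier sums over polygons*, Algebra i Analiz **7**, no. 4 (1995), 214–238.

[Po] A. N. Podkorytov, *On asymptotics of Dirichlet's kernels of Fourier sums with respect to a polygon*, Zap. Nauchn. Sem. LOMI **149** (1986), 142–149.

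[Sk] M. A. Skopina, *Lebesgue constants of multiple polyhedron sums of de la Vallée-Poussin*, Zap. Nauchn. Sem. LOMI **125** (1983), 154–165.

[S1] M. M. Skriganov, *Ergodic theory on SL(n), diophantine approximations and anomalies in the lattice point problem*, Invent. Math. **132** (1998), 1–72.

[S2] M. M. Skriganov, *Multiplicative Diophantine approximation and bounds for lattice sums*, arXiv:2605.13640.
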